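\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathfrak p}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tn}[1]{{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Self-similar spreading for thin-film equations of arbitrary order]{Classical solutions and self-similar spreading for thin-film equations of arbitrary order with power-law rheology}
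\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the thin-film equation of order $2m$,
\[
h_t+(-1)^m\big(h^n|\partial_z^{2m-1}h|^{\alpha-1}\partial_z^{2m-1}h\big)_z=0,
\]
as a free-boundary problem for a perfectly wetting droplet. We prove that there is exactly one even source-type solution of given mass, that the problem is globally well-posed near it, and that it is asymptotically stable with an explicit rate. Perturbations need not be symmetric. The result holds for every $m\ge2$, every $\alpha>\frac12$, and an explicit range of $n$ that extends up to the exponent at which contact lines cease to move. It covers the sixth-order equation for a Newtonian film under an elastic plate with $n\in(1,\frac53)\cup(\frac53,\frac52)$, Navier slip in every order, and capillary droplets of every shear-thinning power-law liquid without slip. As in the work of Gnann and Wisse on Newtonian fourth-order fronts, we combine coercivity in a weighted Hilbert space with maximal $L^p_t$-regularity for large $p$. The new ingredients are a coercivity estimate that holds in every order although the profile is not explicit, and a formulation in terms of the velocity that also fixes the degeneracy at the stagnation point.
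\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Thin-Film Equations of Order \texorpdfstring{$2m$}{2m} as Free-Boundary Problems}
Let $m\ge2$ be an integer and let $Q:=(-1)^m\partial^{2m-1}$ act in the space variable. This paper is about the problem
\begin{subequations}\label{TFE}
\begin{align}
h_t+(hv)_z=0,\quad v&=h^{n-1}|Qh|^{\alpha-1}Qh &&\text{for } Z_-(t)<z<Z_+(t),\label{TFEa}\\
h=\partial_zh=\dots=\partial_z^{m-1}h&=0 &&\text{at } z=Z_\pm(t),\label{TFEb}\\
v&=\dot Z_\pm(t) &&\text{at } z=Z_\pm(t).\label{TFEc}
\end{align}
\end{subequations}
Here $h(t,z)>0$ is the height of a droplet, $v$ is its vertically averaged velocity, $-Qh$ is the pressure gradient, and $Z_\pm$ are the contact points. For $m=2$ the pressure is due to surface tension and \eqref{TFEb} says that the contact angle is zero. For $m=3$ it is due to the bending of a plate that covers the liquid, as in models of silicon oxidation and of viscous peeling \cite{King89,FK,LPN}. The exponent $\alpha$ describes the rheology: the liquid is Newtonian if $\alpha=1$ and shear-thinning if $\alpha>1$. The no-slip condition gives $n=\alpha+2$, and Navier slip for a Newtonian liquid gives $n=2$.

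\medskip

The behavior at the contact points is governed by the effective mobility exponent
\begin{equation}\label{nu}
\nu:=1+\tfrac{n-1}{\alpha}.
\end{equation}
We assume throughout that
\begin{equation}\label{range}
\alpha>\tfrac12,\qquad \max\big\{1,\tfrac{2m-3}{m}\big\}<\nu<\tfrac{2m-1}{m-1},\qquad \nu\ne\tfrac{2m-1}{m}.
\end{equation}
The upper bound cannot be improved. Indeed, let $d$ be the distance to a moving contact point. Then $h=O(d^{m-1})$ by \eqref{TFEb}, so $\nu\ge\frac{2m-1}{m-1}$ would give $|Qh|\gtrsim d^{-m}$. After $m$ integrations this contradicts the boundedness of $\partial_z^{m-1}h$. For $m=2$, $\alpha=1$, $n=3$ this is the no-slip paradox \cite{HS}. The value $\frac{2m-1}{m}$ is a resonance, and the lower bounds come from our method. The range \eqref{range} contains
\begin{itemize}
\item the Newtonian sixth-order equation with $n\in(1,\frac53)\cup(\frac53,\frac52)$;
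\item the Newtonian equation of every order with $n=2$;
\item the no-slip equation for all $\alpha>1$ if $m=2$, and for all $\alpha>2$ if $m=3$.
\end{itemize}

\medskip

For $m=2$ and $\alpha=1$ there is a developed theory. Source-type solutions were constructed in \cite{BPW}. Classical solutions near a stationary profile or a traveling wave were obtained in \cite{GKO,GGKO}, and Gnann and Wisse \cite{GW} reached all $n\in(1,3)\setminus\{\frac32\}$. For $n=1$, convergence to the source-type solution is proved in \cite{CT,Gnann,Seis}, and with gravity in \cite{GI}. Its linear stability for other $n$ was studied numerically in \cite{BW}. This classical case is not excluded below, but it is not the subject of the paper.

Much less is known outside it. For Newtonian equations of order six and higher, weak solutions go back to Bernis and Friedman \cite{BF}, and for $n=1$ the source-type profile is a polynomial \cite{SH}. For other $n$, the free boundary and the similarity solutions have been investigated by formal asymptotics and numerics \cite{FK,EGK,BLN}. For power-law liquids and $m=2$, similarity solutions were studied in \cite{King01,BeFo}. Ansini and Giacomelli \cite{AG} constructed weak solutions and estimated the growth of their support. Strong solutions with a contact line were obtained recently by Gnann, Lienstromberg, and Nik \cite{GLN}, in partial wetting. To our knowledge, neither the well-posedness of \eqref{TFE} nor the stability of its source-type solution has been proved for any $\alpha\ne1$, or for $m\ge3$ and $n\ne1$. We prove both, for data near the source-type solution, in the whole range \eqref{range}.

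\medskip

The idea that we take from \cite{GW} is the following. One works in a weighted Hilbert space in which the linearization is coercive, so that it generates an analytic semigroup. De Simon's theorem \cite{dS} then gives maximal $L^p$-regularity in time for every $p$. Finally one chooses $p$ so large that the trace space controls the nonlinearity, without having to move the weight. The paper \cite{GW} treats Newtonian fourth-order fronts on a half-line. It names non-Newtonian films as a direction for future work, and it points out that its algebraic description of coercivity becomes impractical for non-explicit profiles and for higher order.

Two further ingredients are therefore needed. The first is Lemma~\ref{lem:coerc}, which derives coercivity in every order from the positivity of a Green's function and one monotonicity property of the profile. The second concerns the zero of $v$, where the equation degenerates or becomes singular if $\alpha\ne1$. This stagnation point is a third free boundary. We take the velocity as the unknown, and near its zero we use it as the independent variable.

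\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$, with $C$ depending only on $m,n,\alpha$ and on fixed auxiliary choices such as the exponent $p$. The relation $a\sim b$ means $a\lesssim b\lesssim a$. Primes denote spatial derivatives. We set
\[
I:=(-1,1),\qquad s(x):=1-x^2,\qquad P:=\partial Q=(-1)^m\partial^{2m},
\]
and
\[
\theta:=1-\tfrac1\alpha\in(-1,1),\qquad \phi(v):=|v|^{-\theta}v .
\]
Thus $\phi'(v)=\frac1\alpha|v|^{-\theta}$ and $\phi(v)=\alpha v\phi'(v)$, and the definition of $v$ reads $Qh=h^{1-\nu}\phi(v)$. The following exponents are used throughout:
\begin{equation}\label{exponents}
\begin{gathered}
\gamma:=\min\big\{m,\tfrac{2m-1}{\nu}\big\},\qquad \delta:=2m-1-\gamma\nu,\qquad \sigma:=m-\gamma+\tfrac\delta2,\\
N:=n+2m\alpha,\qquad \omega:=1+(n-1)(m-\tfrac12).
\end{gathered}
\end{equation}
By \eqref{range}, either $\delta=0$ and $m-1<\gamma<m$, or $0<\delta<2$ and $\gamma=m$. In both cases $0<\sigma<1$. Since $(n-1)(m-\frac32)<m\alpha$, we have $1<\omega<N$.

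For $x\in I$ let $I_x$ be the interval with center $x$ and radius $s(x)/4$. By scaling, the standard interpolation inequality on an interval gives
\begin{equation}\label{local}
\max_{j<\ell}\,s(x)^j\sup_{I_x}|g^{(j)}|\lesssim\frac1{s(x)}\int_{I_x}\big(|g|+s^\ell|g^{(\ell)}|\big)\qquad(1\le\ell\le2m).
\end{equation}
Integrals without a domain are taken over $I$.

\subsection{Outline}
In \S\ref{sec:setting} we turn \eqref{TFE} into a Cauchy problem on $I$, introduce the norms, and state the main result, Theorem~\ref{thm:main}.

\medskip

In \S\ref{sec:elliptic} we construct the profile and show how the film height is recovered from the velocity.

\medskip

\S\ref{sec:linear} contains the linear theory: coercivity in \S\ref{ssec:coerc}, the resolvent in \S\ref{ssec:res}, and maximal regularity in \S\ref{ssec:mr}.

\medskip

The nonlinear estimates and the proof of the main result are in \S\ref{sec:nonlinear}. We close in \S\ref{sec:remarks} with remarks on the assumptions.

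\section{Setting and Main Result}\label{sec:setting}
\subsection{Derivation of the Nonlinear Cauchy Problem}
\subsubsection{The source-type solution}
After scaling, an even mass-preserving self-similar solution of \eqref{TFE} is described by a solution of
\begin{equation}\label{profile}
QH=\phi(x)H^{1-\nu}\quad\text{in } I,\qquad H^{(j)}(\pm1)=0\quad\text{for } 0\le j\le m-1.
\end{equation}

\begin{proposition}[Profile]\label{prop:profile}
Problem \eqref{profile} has exactly one even solution $H\in C^{2m-1}(I)\cap C^{m-1}(\bar I)$ that is positive in $I$. It satisfies $H\sim s^\gamma$ and $|H^{(j)}|\lesssim s^{\gamma-j}$ for $j\le2m-1$, and $s^{-\gamma}H$ has a positive limit at $\pm1$. The function
\[
k:=-xH'/H
\]
is nonnegative and nondecreasing on $[0,1)$, and $sk\to2\gamma$ as $x\to\pm1$.
\end{proposition}

The proof is in \S\ref{ssec:profile}. With the source placed at time $-1/N$, the source-type solutions are
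\begin{equation}\label{source}
h_\Lambda(t,z):=\frac{\Lambda^{N/(\alpha\nu)}}{R_\Lambda(t)}\,H\Big(\frac z{R_\Lambda(t)}\Big),\qquad R_\Lambda(t):=\Lambda(1+Nt)^{1/N},\qquad\Lambda>0.
\end{equation}
All film heights are extended by zero.

\subsubsection{An equation for the velocity}
Write $Z_\pm=Z_0\pm R$ and set
\begin{equation}\label{rescale}
\tau:=\tfrac1N\log(1+Nt),\quad y:=\frac{z-Z_0}R,\quad h=\frac{(Re^{-\tau})^{N/(\alpha\nu)}}R\,f(\tau,y),\quad v=Re^{-N\tau}w(\tau,y).
\end{equation}
For a continuous function $w$ on $\bar I$ let
\[
b[w]:=\tfrac12\big(w(1)+w(-1)\big),\qquad c[w]:=\tfrac12\big(w(1)-w(-1)\big),\qquad \tilde w:=w-b[w]-c[w]y .
\]
Using $N=(2m-1)\alpha+1+\alpha\nu$, one finds that \eqref{TFEa} and \eqref{TFEc} are equivalent to
\begin{subequations}\label{system}
\begin{gather}
f_\tau+(f\tilde w)'+\tfrac N{\alpha\nu}(c[w]-1)f=0,\label{cont}\\
Qf=f^{1-\nu}\phi(w),\label{const}\\
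\partial_\tau Z_0=R\,b[w],\qquad\partial_\tau R=R\,c[w].\label{frame}
\end{gather}
\end{subequations}
Each solution \eqref{source} corresponds to $f=H$ and $w=y$. Differentiating \eqref{const} in time and inserting \eqref{cont} leads to
\begin{equation}\label{weq}
w_\tau+\mathcal W(f,w)=0,
\end{equation}
where
\begin{equation}\label{defW}
\mathcal W(f,w):=\frac{f^{\nu-1}}{\phi'(w)}\big(P(f\tilde w)-\tilde wPf\big)+(n-1)w\tilde w'+w'\tilde w+N(c[w]-1)w .
\end{equation}
This computation and its converse are carried out in Lemma~\ref{lem:equiv}.

We close \eqref{weq} by solving \eqref{const} for $f$. That equation has order $2m-1$ and carries $2m$ boundary conditions, so we allow for an additional constant.

\begin{lemma}\label{lem:height}
There are $\eta,\eta'\in(0,\frac12)$ such that for every $w\in C(\bar I)$ with $\sup|w-y|\le\eta'$ there is exactly one pair $(f,\kappa)=(f[w],\kappa[w])\in C^{2m-1}(I)\times\R$ with
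\begin{equation}\label{constk}
Qf=f^{1-\nu}\phi(w)+\kappa,\qquad\sup|f/H-1|\le\eta .
\end{equation}
\end{lemma}

This is proved in \S\ref{ssec:height}. We shall see that the evolution preserves the condition $\kappa=0$.

\subsubsection{Fixing the stagnation point}
Fix $\chi\in C_c^\infty((-\frac12,\frac12))$ with $\chi=1$ on $[-\frac14,\frac14]$. Let
\[
\BB:=C(\bar I)\cap C^{2m-1}([-\tfrac12,\tfrac12]),
\]
and let $\UU$ be a small open ball about $0$ in $\BB$. For $u\in\UU$ put
\begin{equation}\label{hodo}
Y:=x-\chi u,\qquad W:=x+(1-\chi)u,\qquad w[u]:=W\circ Y^{-1}.
\end{equation}
Thus $(w[u]-y)\circ Y=u$. Near the contact points $u$ is the perturbation of the velocity. Near the origin $w[u](Y(x))=x$, so there \eqref{hodo} is a von Mises transform of the velocity.

We take the radius of $\UU$ so small that $Y'$, $1-\chi'u$, and $W/x$ take values in $[\frac12,\frac32]$, that $\sup|w[u]-y|\le\min\{\eta',\frac14\}$, and that $|w[u]'-1|\le\frac12(1+\sup|\chi|)^{-1}$ on $[-\frac12,\frac12]$. Then $w[u]$ determines $u$, through the equation $u=(w[u]-y)\circ(x-\chi u)$.

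By the chain rule, $w=w[u]$ satisfies
\begin{equation}\label{chain}
w_\tau\circ Y=\frac{1-\chi'u}{Y'}\,u_\tau .
\end{equation}
Equation \eqref{weq} therefore becomes $u_\tau+\mathcal F(u)=0$, with
\begin{equation}\label{defF}
\mathcal F(u):=\frac{Y'}{1-\chi'u}\;\mathcal W\big(f[w[u]],w[u]\big)\circ Y .
\end{equation}

\subsubsection{The Nonlinear Cauchy Problem}
Define
\begin{equation}\label{defL}
\rho:=\phi'(x)H^{-\nu}\sim|x|^{-\theta}s^{1-2m+\delta},\qquad\LL g:=\rho^{-1}Pg+(n-1)xg' .
\end{equation}
Differentiating \eqref{profile}, and using $P(xH)=xPH+2mQH$, we get
\begin{equation}\label{ground}
P(x^\iota H)=V_\iota\,x^\iota H,\qquad V_\iota:=\rho\big(1+2m\alpha\iota+(n-1)k\big),\qquad\iota\in\{0,1\}.
\end{equation}
In particular $\LL H=H$ and $\LL(xH)=NxH$. These two eigenfunctions come from translations in space and in time. By Lemma~\ref{lem:nonlin} below, the linearization of $\mathcal F$ at $0$ is
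\begin{equation}\label{defA}
Au:=H^{-1}\LL(Hu)-b[u],\qquad\text{and}\qquad A1=0,\quad Ax=Nx .
\end{equation}
With $\NN(u):=Au-\mathcal F(u)$, the problem to be solved is
\begin{equation}\label{CP}
u_\tau+Au=\NN(u)\quad\text{for }\tau>0,\qquad u(0)=u^{(0)}.
\end{equation}

\subsection{Norms and Spaces}\label{ssec:spaces}
\subsubsection{Weighted Sobolev Spaces}
Let $X_0$ and $X_1\subset W^{2m,1}_{\rm loc}(I)$ be the Hilbert spaces with norms
\[
|u|_0^2:=\int\rho H^2|u|^2\sim\int|x|^{-\theta}s^{1+2\delta-2\sigma}|u|^2,\qquad
|u|_1^2:=|u|_0^2+\sum_{j=1}^{2m}\int|x|^\theta s^{2j-1-2\sigma}|u^{(j)}|^2 .
\]
Both contain the affine functions, and $X_1$ is dense in $X_0$. We write $|u|_{\dot1}$ for the distance in $X_1$ from $u$ to the constants. Since $|x|^{\pm\theta}$ is locally integrable, the Cauchy--Schwarz inequality gives
\begin{equation}\label{emb1}
X_1\hookrightarrow C^{\sigma}(\bar I)\cap C^{2m-1,\sigma_*}_{\rm loc}(I),\qquad\sigma_*:=\min\big\{\sigma,\tfrac12,\tfrac1{2\alpha}\big\}.
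\end{equation}

Let $\mathring X_1:=\{u\in X_1\colon u(\pm1)=0\}$, so that $X_1=\mathring X_1\oplus\operatorname{span}\{1,x\}$. Hardy's inequality and \eqref{local} yield
\begin{equation}\label{hardy}
\int s^{-1-2\sigma}|u|^2\lesssim|u|_1^2,\qquad|u^{(j)}|\lesssim s^{\sigma-j}|u|_1\quad(j\le2m-1),\qquad u\in\mathring X_1 .
\end{equation}
We have $2\gamma+2\sigma=2m+\delta$, and $|H^{(2m)}|\lesssim|x|^{-\theta}s^{\gamma-2m}$ by \eqref{ground}. By the Leibniz rule, $u\mapsto Hu$ is therefore an isomorphism from $\mathring X_1$ onto the space $\GG$ with norm
\[
|g|_\GG^2:=\sum_{j=0}^{2m}\int|x|^\theta s^{2j-1-2m-\delta}|g^{(j)}|^2 .
\]
Cutting off shows that functions with compact support in $I$ are dense in $\GG$. Spaces are complexified where needed.

\subsubsection{Norms for the Film Height}
For $\beta\in\R$ we set
\[
\|g\|_\beta:=\max_{j\le2m-2}\sup_I s^{j-\beta}|g^{(j)}|,\qquad[F]_\beta:=\sup_{x\in I}s(x)^{2m-2-\beta}\int_{I_x}|F| .
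\]
We mainly use $\beta=\gamma$, for the height, and $\beta=\beta_0$, for its time derivative, where
\[
\beta_0:=\gamma+\sigma-1=m-1+\tfrac\delta2<\gamma .
\]

\subsubsection{Interpolation and Parabolic Spaces}
Fix $p$ with
\begin{equation}\label{p}
1+2m/\sigma_*<p<\infty .
\end{equation}
Let $X_\tr:=(X_0,X_1)_{1-1/p,p}$, with norm $|\cdot|_\tr$, and for $0<T\le\infty$ let
\[
\EE_T:=W^{1,p}(0,T;X_0)\cap L^p(0,T;X_1).
\]
By the trace method \cite[\S1.2.2]{Lunardi}, $\EE_\infty\hookrightarrow BC([0,\infty);X_\tr)$.

\begin{lemma}\label{lem:trace}
We have $X_\tr\hookrightarrow C^{\sigma'}(\bar I)\cap C^{2m-1}_{\rm loc}(I)$ for some $\sigma'>0$. In particular $X_\tr\hookrightarrow\BB$.
\end{lemma}

The proof is in \S\ref{ssec:nonlin}. We look for solutions in the Banach space of all $u$ for which there is a constant $u_\infty\in\R$, necessarily unique, with
\[
\tn u:=|u_\infty|+\|e^{\omega\tau}(u-u_\infty)\|_{\EE_\infty}<\infty .
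\]

\subsection{The Main Result}
\subsubsection{Well-posedness and asymptotic stability}
The linear theory rests on the next lemma, which is proved in \S\ref{ssec:coerc}. Define
\[
Bg:=(P-V_0)g_{\rm even}+(P-V_1)g_{\rm odd}.
\]
Since $1+k\sim s^{-1}$, the operators $\LL$ and $\rho^{-1}B$ are bounded from $\GG$ to $L^2(\rho\dd x)$.

\begin{lemma}[Coercivity]\label{lem:coerc}
There is $K>0$ such that for all $g\in\GG$,
\begin{equation}\label{coerc}
E(g):=\int g\,\overline{Bg}\ge0\qquad\text{and}\qquad\Re\int\LL g\,\overline{Bg}\ge\omega E(g)+K|g|_\GG^2 .
\end{equation}
\end{lemma}

A \emph{classical solution} of \eqref{TFE} has $Z_\pm\in C^1$, has $h_t$, $v_z$, and $h,\dots,\partial_z^{2m-1}h$ continuous in the wetted region, and satisfies \eqref{TFEb} and \eqref{TFEc} as limits. We call it \emph{regular} if, in the variables \eqref{rescale}, $\sup|f/H-1|\le\eta$ and $w=w[u]$ for a $\UU$-valued function $u$ that belongs to $\EE_T$ on each compact time interval $[0,T]$.

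\begin{theorem}\label{thm:main}
Assume \eqref{range} and \eqref{p}. There is $\eps>0$ with the following property. Let $h^{(0)}\in C^{2m-1}(I)$ satisfy $\sup|h^{(0)}/H-1|\le\eta$. Suppose that its velocity equals $w[u^{(0)}]$, where $u^{(0)}\in X_\tr$ and $\eps_0:=|u^{(0)}|_\tr\le\eps$.

Then \eqref{TFE} has a global regular solution with $h(0,\cdot)=h^{(0)}$ and $Z_\pm(0)=\pm1$. On every interval $[0,T]$ it is the only regular solution with these data. It satisfies
\begin{equation}\label{apriori}
\tn u+\sup_{\tau\ge0}e^{\omega\tau}\big(|u(\tau)|_\tr+\|f(\tau)-H\|_\gamma\big)\lesssim\eps_0 .
\end{equation}
Moreover, let $h_\Lambda$ be the source-type solution \eqref{source} with the same mass as $h^{(0)}$. There is $z_*\in\R$ with $|z_*|\lesssim\eps_0$ such that for all $t\ge0$,
\begin{subequations}\label{rates}
\begin{align}
|Z_\pm(t)-z_*\mp R_\Lambda(t)|&\lesssim\eps_0(1+t)^{-\frac{\omega-1}N},\label{rateZ}\\
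\sup_{z\in\R}|h(t,z)-h_\Lambda(t,z-z_*)|&\lesssim\eps_0(1+t)^{-\frac{\omega+1}N}.\label{rateh}
\end{align}
\end{subequations}
\end{theorem}

\subsubsection{Discussion}
The normalization $Z_\pm(0)=\pm1$ is achieved by translation and scaling. The hypothesis on the initial velocity $v^{(0)}$ holds, for example, if $\hat u:=v^{(0)}-z\in C^{2m}(I)$ and
\begin{equation}\label{concrete}
\sup|\hat u|+\sum_{j=1}^{2m}\sup s^{j-1}|\hat u^{(j)}|
\end{equation}
is small. Indeed, the solution $u^{(0)}$ of $u=\hat u\circ(x-\chi u)$ then obeys the same bound up to a constant, and \eqref{concrete} dominates the norm of $X_1$. Conversely, let any $\hat u$ be given for which \eqref{concrete} is small. By Lemma~\ref{lem:nondeg} and the intermediate value theorem there is a small constant $a$ with $\kappa[z+\hat u+a]=0$. Then $f[z+\hat u+a]$ is an admissible initial height. So the gradient of the initial velocity can be perturbed freely, and no symmetry is required.

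\medskip

Since $\omega>1$, the error in \eqref{rateZ} tends to zero, although the droplet becomes infinitely wide. For a shear-thinning capillary droplet without slip, the statement reads
\[
Z_\pm(t)=z_*\pm\Lambda\big(1+(5\alpha+2)t\big)^{\frac1{5\alpha+2}}+O\big(t^{-\frac{3(\alpha+1)}{2(5\alpha+2)}}\big).
\]
For the sixth-order equation with Navier slip, the spreading exponent is $\frac18$ and the error is $O(t^{-5/16})$. If $z_*\neq0$ and the shift is omitted in \eqref{rateh}, the relative error is exactly of order $t^{-1/N}$. We do not claim that $\omega$ is optimal.

\medskip

The role of $p$ can be seen from scaling. The weight in $X_1$ is dictated by Lemma~\ref{lem:coerc} and corresponds to $u-u(\pm1)\approx s^\sigma$. The trace space corresponds to the exponent $\sigma-\frac{1+\delta}p$. For $p=2$ this equals $m-\gamma-\frac12$, which is positive only if $\nu>2$. An $L^2_t$-theory in these spaces would thus not control the contact-line speed for Navier slip, in any order.

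\subsubsection{Regularity at the free boundaries}
Lemmas~\ref{lem:trace} and~\ref{lem:asym} show that $h/|z-Z_\pm|^\gamma$ has a positive limit at each contact point, at every time. If $\delta=0$, the limit depends only on the speed:
\[
h(t,z)=\Big(\frac{|\dot Z_\pm(t)|^{1/\alpha}}{\pp(\gamma)}\Big)^{1/\nu}|z-Z_\pm(t)|^\gamma\,(1+o(1))\qquad\text{as }z\to Z_\pm(t),
\]
with $\pp$ as in \eqref{poly}. The velocity has exactly one zero, and this zero is simple. For $\alpha>1$, the relation $Qh=h^{1-\nu}\phi(v)$ shows that $\partial_z^{2m-1}h$ is H\"older continuous there with exponent $\frac1\alpha$ and with no larger exponent.

\subsubsection{Further questions}
Theorem~\ref{thm:main} is perturbative and one-dimensional. It does not address convergence from large data or uniqueness among weak solutions.

\section{The Profile and the Elliptic Problem}\label{sec:elliptic}
\subsection{Indicial Roots}
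By symmetry it suffices to consider the endpoint $x=1$. With $d:=1-x$ we have $Qd^\zeta=\pp(\zeta)d^{\zeta-2m+1}$ and $Pd^\zeta=\tilde\pp(\zeta)d^{\zeta-2m}$, where
\begin{equation}\label{poly}
\pp(\zeta):=(-1)^{m-1}\prod_{j=0}^{2m-2}(\zeta-j),\qquad\tilde\pp(\zeta):=(2m-1-\zeta)\pp(\zeta).
\end{equation}
Note that $\pp>0$ on $(m-1,m)$. Roots are counted with multiplicity.

\begin{lemma}\label{lem:roots}
Let $a>0$.
\begin{enumerate}
\item We have $\Re\pp\ge0$ in the strip $m-1\le\Re\zeta\le m$. The polynomial $\pp+a$ has no root in this strip and has $m-1$ roots to its right.
\item The polynomial $\tilde\pp-a$ has no root on the line $\Re\zeta=m$ and has $m-1$ roots to its right.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\zeta=m-1+r+i\xi$ with $0<r<1$ and $\xi\ge0$. Then
\[
\pp(\zeta)=\prod_{j=0}^{m-1}(j+r+i\xi)\prod_{j=1}^{m-1}(j-r-i\xi)
\]
has the argument
\[
\sum_{j=0}^{m-1}\arctan\frac\xi{j+r}-\sum_{j=1}^{m-1}\arctan\frac\xi{j-r}.
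\]
Pairing $j+r$ with $j-r$ bounds this from above by $\arctan\frac\xi r<\frac\pi2$. Pairing $j+r$ with $j+2-r$ bounds it from below by $-\arctan\frac\xi{1-r}>-\frac\pi2$. Conjugation and continuity give $\Re\pp\ge0$ in the closed strip. No root of $\pp+a$ crosses the line $\Re\zeta=m-\frac12$ as $a$ decreases to $0$. For $a=0$ the roots to its right are $m,\dots,2m-2$.

(2) We have $\tilde\pp(m+i\xi)=(\xi^2-im\xi)\prod_{j=1}^{m-1}(j^2+\xi^2)$, which is never a positive real number. So the number of roots to the right of the line does not depend on $a>0$. For small $a$ the root near $m$ lies to the left, because $\tilde\pp'(m)<0$. This leaves the roots near $m+1,\dots,2m-1$.
\end{proof}

We use the following standard fact on ordinary differential equations.

\begin{lemma}\label{lem:dich}
Let $T$ be $Q+q$ or $P+q$, and let $\ell$ be its order. Assume $q\in C([\frac12,1))$ and $d^\ell q\to a$ as $x\to1$. Suppose that $\pp+a$, respectively $\tilde\pp+a$, has no root on the line $\Re\zeta=\beta$ and has $J$ roots to its right. Call $g$ and $F$ admissible on $[\frac12,1)$ in one of the following two senses:
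\begin{enumerate}
\item[(i)] $d^{j-\beta}g^{(j)}$ is bounded for $j<\ell$, and the averages of $d^{\ell-\beta}|F|$ over dyadic intervals in $d$ are bounded;
\item[(ii)] $d^{j-\beta}g^{(j)}$ for $j<\ell$ and $d^{\ell-\beta}F$ belong to $L^2(d^{-1}\dd x)$.
\end{enumerate}
Then the admissible solutions of $Tg=0$ form a space of dimension $J$. For admissible $F$, the equation $Tg=F$ has an admissible solution that depends linearly and boundedly on $F$.
\end{lemma}

\begin{proof}
In the variable $t=\log d$, the vector $(d^{j-\beta}g^{(j)})_{j<\ell}$ solves a first-order system. As $t\to-\infty$, its matrix converges to a matrix with eigenvalues $\zeta-\beta$, where $\zeta$ runs through the roots. Exponential dichotomies persist under uniformly small perturbations \cite[Lecture~4]{Coppel}. So the system has one on a left half-line, with a $J$-dimensional space of decaying solutions. Its Green's function is bounded by $Ce^{-|t-t'|/C}$, and both claims follow.
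\end{proof}

\subsection{Construction of the Profile}\label{ssec:profile}

\begin{lemma}\label{lem:asym}
Let $w$ be H\"older continuous on $\bar I$ with $w(1)>0$. Let $f\sim s^\gamma$ solve $Qf=f^{1-\nu}\phi(w)$. Then $|f^{(j)}|\le Cs^{\gamma-j}$ for $j\le2m-1$. As $x\to1$, the function $d^{-\gamma}f$ has a positive limit and $-df'/f\to\gamma$. If $\delta=0$, the first limit is $\psi_*:=(\phi(w(1))/\pp(\gamma))^{1/\nu}$.
\end{lemma}

\begin{proof}
The equation gives $|f^{(2m-1)}|\le Cs^{\gamma-2m+1+\delta}$, and the other bounds follow from \eqref{local}.

Let $\delta>0$. Integrating $m-1$ times from $0$ shows that $f^{(m)}$ extends continuously to $x=1$. The lower derivatives vanish there, and $f^{(m)}(1)\ne0$ because $f\sim s^m$. This gives the claim.

Let $\delta=0$, and regard $\psi:=d^{-\gamma}f$ as a function of $t=\log d$. It is bounded above and away from zero, has bounded derivatives up to order $2m-1$, and solves $\pp(\gamma+\partial_t)\psi=\phi(w)\psi^{1-\nu}$. Since $\nu>1$ and $w$ is H\"older continuous, $\varphi:=\psi-\psi_*$ satisfies
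\[
\varphi\,\pp(\gamma+\partial_t)\varphi\le-C^{-1}\varphi^2+Ce^{t/C}.
\]
Cut $\varphi$ off on the two unit intervals adjacent to $[-T,-2]$. Plancherel's theorem and Lemma~\ref{lem:roots}(1) then give $\int_{-T}^{-2}\varphi\,\pp(\gamma+\partial_t)\varphi\dd t\ge-C$, uniformly in $T$. Hence $\varphi\in L^2(-\infty,-2)$. As $\varphi_t$ and $\varphi_{tt}$ are bounded, $\varphi$ and $\varphi_t$ tend to zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
We regard even functions as functions of $r=x^2$, so that $s=1-r$. On $x>0$,
\begin{equation}\label{factor}
Q=2^{2m-1}\,\partial_r^{m-1}\,r^{m-\frac12}\,(-\partial_r)^m ,
\end{equation}
as one sees by applying both sides to powers of $r$.

\medskip

\textbf{Existence.} Let $\gamma_0:=\frac{2m-1}\nu$ and $\eps>0$. For $H\in C([0,1])$ put $\bar H:=\max\{H,\eps s^{\gamma_0}\}$ and
\begin{align}
G(r)&:=\frac{2^{1-2m}}{(m-2)!}\,r^{\frac12-m}\int_0^r(r-r_2)^{m-2}\,r_2^{\frac1{2\alpha}}\,\bar H(r_2)^{1-\nu}\dd r_2\nonumber\\
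&\phantom:=\frac{2^{1-2m}}{(m-2)!}\,r^{-\frac\theta2}\int_0^1(1-t)^{m-2}\,t^{\frac1{2\alpha}}\,\bar H(tr)^{1-\nu}\dd t,\label{defG}\\
(\mathcal TH)(r)&:=\frac1{(m-1)!}\int_r^1(r_1-r)^{m-1}G(r_1)\dd r_1 .\nonumber
\end{align}
Since $1-t\le1-tr$ and $\gamma_0\ne m$,
\begin{equation}\label{Gupper}
G(r)\le C_\eps r^{-\frac\theta2}\int_0^1(1-tr)^{\gamma_0-m-1}\dd t\le C_\eps r^{-\frac\theta2}s^{\gamma-m}.
\end{equation}
The right-hand side is integrable. So $\mathcal T$ is continuous on $C([0,1])$, and its range is bounded in the Lipschitz norm. Schauder's theorem gives a fixed point $H$. It is decreasing in $r$, and $H\le C_\eps s^\gamma$.

To bound $H(r)$ from below, restrict the integrals to $r_1\in(1-\frac s4,1)$ and $r_2\in(1-\frac{3s}4,1-\frac s2)$. There $r_2\ge\max\{r,\frac14\}$, and $\bar H$ is decreasing. Hence
\begin{equation}\label{Hlower}
H(r)\ge c_0\,s^{2m-1}\bar H(r)^{1-\nu},
\end{equation}
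with $c_0>0$ independent of $\eps$. It follows that $\bar H^\nu\ge c_0s^{2m-1}$. If $\eps^\nu<c_0$, this forces $\bar H=H$. We also have $G\gtrsim r^{-\theta/2}$, whence $H\gtrsim s^m$. Altogether $H\sim s^\gamma$.

By \eqref{factor}, $H$ solves the equation for $x\ne0$. It differs by a polynomial in $r$ of degree at most $m-1$ from
\[
H_1:=\frac{(-1)^m}{(m-1)!}\int_0^r(r-r_1)^{m-1}G(r_1)\dd r_1=O(|x|^{2m-\theta}).
\]
Here $2m-\theta>2m-1$ and $QH_1\to0$ as $x\to0$. So all $x$-derivatives of $H_1$ up to order $2m-1$ tend to zero there, and $H\in C^{2m-1}(I)$. Lemma~\ref{lem:asym} gives the bounds on the derivatives, and with them the boundary conditions. It also gives the two limits.

\medskip

\textbf{Monotonicity.} We have $k=-2rH_r/H\ge0$, and
\[
\frac{H}{s^{m-1}}=\frac1{(m-1)!}\int_r^1\Big(\frac{r_1-r}{1-r}\Big)^{m-1}G(r_1)\dd r_1,\qquad
\frac{-rH_r}{s^{m-1}}=\frac1{(m-2)!}\int_0^1t^{m-2}\,\frac r{r_t}\,r_tG(r_t)\dd t,
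\]
where $r_t:=t+(1-t)r$. The first expression decreases in $r$. The second increases, because $r/r_t$ and $r_t$ do, and because $r\mapsto rG(r)$ increases by \eqref{defG}. So $k$ is nondecreasing.

\medskip

\textbf{Uniqueness.} Let $H$ be any even positive solution, and define $G$ and $H_1$ with $\bar H=H$. Then $H-H_1$ is an even polynomial in $x$ of degree at most $2m-2$, so $(-\partial_r)^mH=G$. The boundary conditions give $H=\mathcal TH$. Therefore \eqref{Hlower} and \eqref{Gupper} apply, and $H\sim s^\gamma$.

Let $g=H-\hat H$ be the difference of two solutions. Integration by parts gives
\[
(m-\tfrac12)\int|g^{(m-1)}|^2=\int xg\,Qg=\int x\phi(x)\,(H-\hat H)(H^{1-\nu}-\hat H^{1-\nu})\le0 .
\]
The boundary terms vanish, since they are $O(s^{2\gamma-2m+2})$ by Lemma~\ref{lem:asym}. Thus $g=0$.
\end{proof}

\subsection{Recovering the Height from the Velocity}\label{ssec:height}
The linearization of \eqref{const} with respect to $f$ is $Q+q$, where
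\begin{equation}\label{defq}
q:=(\nu-1)\phi(x)H^{-\nu}=(n-1)x\rho .
\end{equation}
The function $q$ is odd, increasing, and locally absolutely continuous.

\begin{lemma}[Elliptic regularity]\label{lem:ell}
If $[F]_{\beta_0}<\infty$, there is exactly one pair $(g,\kappa)\in W^{2m-1,1}_{\rm loc}(I)\times\R$ with $\|g\|_{\beta_0}<\infty$ and $Qg+qg=F+\kappa$. It satisfies
\begin{equation}\label{ellest}
\|g\|_{\beta_0}+|\kappa|\lesssim[F]_{\beta_0},\qquad\|g\|_\gamma+|\kappa|\lesssim[F]_{\gamma+\delta}.
\end{equation}
Moreover, there is $\eta_0>0$ with the following property. If $|\tilde q-q|\le\eta_0H^{-\nu}$, then each estimate in \eqref{ellest} holds for all solutions of $Qg+\tilde qg=F+\kappa$ for which its left-hand side is finite.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:profile}, $d^{2m-1}q$ has a limit $a$ at $x=1$. It is positive if $\delta=0$. It is zero if $\delta>0$, and then $\beta_0>m-1$. In both cases $\pp+a$ has no root with $\beta_0\le\Re\zeta<m$ and has $m-1$ roots with $\Re\zeta\ge m$.

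Fix $\beta\in[\beta_0,m)$ and note that $[1]_\beta<\infty$. Apply Lemma~\ref{lem:dich}(i) at both endpoints, and continue the solutions to $x=0$. Matching them there is a linear system of $2m-1$ equations. It has $2(m-1)+1$ unknowns, one of which is $\kappa$. We show that the homogeneous system has only the zero solution.

Let $Qg+qg=\kappa$ with $\|g\|_\beta<\infty$. The spaces of admissible homogeneous solutions for different exponents in $[\beta_0,m)$ are nested and have the same dimension, so they coincide. Hence $\|g\|_{\beta'}<\infty$ for some $\beta'>m-\frac12$. Multiply the equation by $-g'$ and integrate. The boundary terms are $O(s^{2\beta'-2m+1})$, and we obtain
\[
\int|g^{(m)}|^2+\frac12\int q'g^2=0 .
\]
So $g=0$ and $\kappa=0$. This proves unique solvability, and
\[
\|g\|_\beta+|\kappa|\le C_\beta[F]_\beta\qquad\text{for all }\beta\in[\beta_0,m).
\]

This gives \eqref{ellest}, except for the second estimate when $\delta>0$ and $\gamma=m$. In that case choose $\beta\in[\beta_0,m)$ and $\mu\in(m,m+1)$ with $\mu\le\beta+\delta$. From
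\begin{equation}\label{mult}
[H^{-\nu}g]_{\beta+\delta}\lesssim\|g\|_\beta
\end{equation}
and the equation we get $[Qg]_\mu\lesssim[F]_{m+\delta}$. Integrating $m-1$ times from $0$ yields $|g^{(j)}|\lesssim s^{m-j}[F]_{m+\delta}$ for $m\le j\le2m-2$. For $j<m$ the same bound follows by integrating from $\pm1$, where $g^{(j)}$ vanishes.

For the last statement, move $(\tilde q-q)g$ to the right-hand side. Then absorb it by means of \eqref{mult}, which holds for every $\beta$, and $[\,\cdot\,]_\beta\le[\,\cdot\,]_{\beta+\delta}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:height}]
By \eqref{local}, every solution of \eqref{constk} has $\|f\|_\gamma<\infty$. For $g:=f-H$ the equation reads
\[
Qg+qg=F(g)+\kappa,\qquad F(g):=(H+g)^{1-\nu}\phi(w)-H^{1-\nu}\phi(y)+qg .
\]
Let $\eta'':=\sup|\phi(w)-\phi(y)|$, which tends to zero with $\eta'$. On the ball $\sup|g/H|\le\eta$ we have
\[
|F(g)|\lesssim(\eta''+\eta^2)H^{1-\nu},\qquad|F(g_1)-F(g_2)|\lesssim(\eta''+\eta)H^{-\nu}|g_1-g_2| .
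\]
Also $[H^{1-\nu}]_{\gamma+\delta}\lesssim1$. Choose first $\eta$ and then $\eta'$ small. The second estimate in \eqref{ellest} and the contraction principle give the claim.
\end{proof}

The difference of two solutions $(f_j,\kappa_j)=(f[w_j],\kappa[w_j])$ satisfies
\begin{equation}\label{diffeq}
(Q+\tilde q)(f_1-f_2)=f_2^{1-\nu}\big(\phi(w_1)-\phi(w_2)\big)+\kappa_1-\kappa_2,
\end{equation}
where $\tilde q:=(\nu-1)\phi(w_1)\int_0^1(tf_1+(1-t)f_2)^{-\nu}\dd t$. We take $\eta$ and $\eta'$ so small that $|\tilde q-q|\le\eta_0H^{-\nu}$ always holds. Then
\begin{subequations}
\begin{align}
\|f_1-f_2\|_{\beta_0}+|\kappa_1-\kappa_2|&\lesssim\big[H^{1-\nu}(\phi(w_1)-\phi(w_2))\big]_{\beta_0},\label{lip0}\\
\|f_1-f_2\|_\gamma+|\kappa_1-\kappa_2|&\lesssim\sup_{x\in I}\frac1{s(x)}\int_{I_x}|\phi(w_1)-\phi(w_2)| .\label{lip1}
\end{align}
\end{subequations}

\section{Maximal Regularity for the Linear Problem}\label{sec:linear}
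\subsection{Coercivity}\label{ssec:coerc}
The form of $P-V_0$ is the Hessian of the energy $\frac12\int|\partial_z^{m-1}h|^2$ in mass-Lagrangian coordinates. Such Hessians have been used for linear mobility in \cite{Slepcev,GI}, where the linearized evolution is symmetric. Here it is not, because of the term $(n-1)xg'$ in $\LL$. We control this term with a Pohozaev-type identity.

\begin{proof}[Proof of Lemma~\ref{lem:coerc}]
The operators $\LL$ and $B$ preserve parity, and all terms in \eqref{coerc} are continuous on $\GG$. We may therefore assume that $g$ has compact support and the parity of $x^\iota$. Write $V:=V_\iota$. Then
\[
E(g)=\int|g^{(m)}|^2-\int V|g|^2 .
\]

\textbf{Positivity.} Let $\Gamma$ be the Green's function of $P$ on $I$ with Dirichlet conditions. Boggio's formula \cite[Lemma~2.27]{GGS} states, after a substitution, that
\[
\Gamma(x,x')=C_m\int_0^{s(x)s(x')}\frac{r^{m-1}}{\sqrt{r+(x-x')^2}}\dd r,\qquad C_m>0 .
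\]
Thus $\Gamma_\iota(x,x'):=\Gamma(x,x')+(-1)^\iota\Gamma(x,-x')$ is symmetric and positive on $(0,1)^2$. Multiply \eqref{ground} by $\Gamma(x,\cdot)$ and integrate by parts. The boundary terms are $O(s^{\gamma-m+1})$ and vanish. With $H_\iota:=x^\iota H$, this gives
\[
H_\iota(x)=\int_0^1\Gamma_\iota(x,x')V(x')H_\iota(x')\dd x' .
\]
Schur's test with the positive function $V^{1/2}H_\iota$ shows that the kernel $V(x)^{1/2}\Gamma_\iota(x,x')V(x')^{1/2}$ has norm at most one on $L^2(0,1)$. Let $\varphi\in H^m_0(I)$ solve $P\varphi=Vg$. Then $\int|\varphi^{(m)}|^2=\int Vg\bar\varphi\le\int V|g|^2$, and so
\[
\int V|g|^2=\int\varphi^{(m)}\bar g^{(m)}\le\Big(\int V|g|^2\Big)^{\frac12}\Big(\int|g^{(m)}|^2\Big)^{\frac12}.
\]
This proves $E(g)\ge0$.

\medskip

\textbf{The transport term.} Integration by parts gives
\begin{align*}
\Re\int xg'\,\overline{Bg}&=(m-\tfrac12)\int|g^{(m)}|^2+\frac12\int(xV)'|g|^2\\
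&=(m-\tfrac12)E(g)+\int\big(mV+\tfrac12xV'\big)|g|^2 .
\end{align*}
We have $x\rho'=(\nu k-\theta)\rho$, and $xk'\ge0$ by Proposition~\ref{prop:profile}. So $xV'\ge(\nu k-\theta)V$. Since $m-\frac\theta2\ge1$, $\nu\ge1$, and $V\ge\rho(1+(n-1)k)$, it follows that
\[
mV+\tfrac12xV'\ge\big(1+\tfrac12k\big)V\ge\rho\big(1+\tfrac{n-1}2k^2\big).
\]
Put $g_1:=\rho^{-1}Bg$ and $g_2:=(n-1)kg$. By \eqref{defL} and \eqref{ground},
\[
\LL g=g_1+g_2+(1+2m\alpha\iota)g+(n-1)xg' .
\]
Using $E(g)\ge0$, we arrive at
\[
\Re\int\LL g\,\overline{Bg}\ge\omega E(g)+\int\rho\Big(|g_1|^2+\Re(g_2\bar g_1)+\tfrac12|g_2|^2+(n-1)|g|^2\Big).
\]
The quadratic form in $(g_1,g_2)$ is positive definite. Since $1+k\sim s^{-1}$ and $V\lesssim\rho(1+k)$, the last integral is bounded below by a positive multiple of
\[
D:=\int\rho^{-1}|Pg|^2+\int\rho s^{-2}|g|^2 .
\]

\textbf{The full norm.} It remains to show $|g|_\GG^2\lesssim D$. The first term of $D$ is comparable to the term $j=2m$ of $|g|^2_\GG$. By \eqref{local} and the Cauchy--Schwarz inequality, $D^{1/2}$ controls $g$ in $C^{2m-1}([-\frac34,\frac34])$. This leaves the neighborhoods of $\pm1$.

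If $\delta=0$, the second term of $D$ is comparable there to the term $j=0$. The intermediate derivatives are estimated by \eqref{local} on a cover by intervals $I_x$ of bounded overlap.

If $0<\delta<2$, none of the exponents $\mu=2j-1-2m-\delta$ equals $-1$. We then apply Hardy's inequality
\[
\int_{1/2}^1d^{\mu}|g^{(j)}|^2\lesssim\int_{1/2}^1d^{\mu+2}|g^{(j+1)}|^2+|g^{(j)}(\tfrac12)|^2
\]
for $j=2m-1,\dots,0$. It is valid because $g$ vanishes near $x=1$.
\end{proof}

\subsection{The Resolvent Equation}\label{ssec:res}
To use $Bg$ as a test function we need to know the range of $B$.

\begin{lemma}\label{lem:range}
We have $B\GG=\{F\in L^2(\rho^{-1}\dd x)\colon\int HF=\int xHF=0\}$.
\end{lemma}

\begin{proof}
For compactly supported $g$, \eqref{ground} gives $\int x^\iota H\,Bg=0$. This extends to $\GG$ by density, since $H\in L^2(\rho\dd x)$. It therefore suffices to show that the range has codimension at most one among functions of the parity of $x^\iota$.

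The limit $a$ of $d^{2m}V_\iota$ at $x=1$ exists. It is positive if $\delta=0$ and zero otherwise. In both cases $\tilde\pp-a$ has no root on the line $\Re\zeta=m+\frac\delta2$ and has $m-1$ roots to its right. For $\delta=0$ this is Lemma~\ref{lem:roots}(2), and for $0<\delta<2$ it is evident. So Lemma~\ref{lem:dich}(ii) applies with $\beta=m+\frac\delta2$. Its norms are those of $\GG$ and $L^2(\rho^{-1}\dd x)$ near $x=1$.

Since $V_\iota\in L^1_{\rm loc}(I)$, the solutions of $(P-V_\iota)g=0$ on $I$ form a space of dimension $2m$. Those of the given parity form a subspace $S$ of dimension $m$. Those admissible at $x=1$ form a subspace $S'$ of dimension $m-1$. An element of $S\cap S'$ lies in $\GG$ and is annihilated by $B$, so it vanishes by \eqref{coerc}. Hence $S+S'$ has codimension one.

Let $F\in L^2(\rho^{-1}\dd x)$ have the given parity. Take the solution of $(P-V_\iota)g=F$ with zero Cauchy data at $0$, which has the same parity. Take also the solution from Lemma~\ref{lem:dich}, continued to $I$. If their difference lies in $S+S'$, there is a solution of the given parity that is admissible at $x=1$. By the equation it belongs to $\GG$. This is a single linear condition on $F$.
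\end{proof}

Since $A1=0$, the operator $A$ acts on the Hilbert space $\dot X_0:=X_0/\C$, with dense domain $\dot X_1:=X_1/\C$.

\begin{lemma}\label{lem:res}
For $\Re\lambda\ge-\omega$, the operator $\lambda+A\colon\dot X_1\to\dot X_0$ is bijective, and
\begin{equation}\label{resest}
|\lambda|\,|u|_{\dot X_0}+|u|_{\dot1}\lesssim|(\lambda+A)u|_{\dot X_0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F\in X_0$. By \eqref{coerc}, the bounded form $(g,\varphi)\mapsto\int(\lambda+\LL)g\,\overline{B\varphi}$ is coercive on $\GG$ with constant $K$. The Lax--Milgram theorem gives a unique $g\in\GG$ with
\[
\int\big((\lambda+\LL)g-HF\big)\overline{B\varphi}=0\quad\text{for all }\varphi\in\GG,
\]
and $|g|_\GG\lesssim|F|_0$ uniformly in $\lambda$. By Lemma~\ref{lem:range}, $\mathring u:=g/H$ is the unique element of $\mathring X_1$ for which
\[
(\lambda+A)\mathring u-F=a_0+a_1x\quad\text{for some }a_0,a_1\in\C .
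\]
Here $|a_1|\lesssim(1+|\lambda|)|F|_0$. Since $\omega<N$, we have $|\lambda+N|\gtrsim1+|\lambda|$. By \eqref{defA}, the function $u:=\mathring u-a_1x/(\lambda+N)$ is then the unique solution modulo constants, and $|u|_1\lesssim|F|_0$. The bound for $\lambda u$ follows from the equation.
\end{proof}

\subsection{Parabolic Maximal \texorpdfstring{$L^p$}{Lp}-Regularity}\label{ssec:mr}
We use de Simon's theorem \cite{dS} in the following form. Let $-S$ generate a bounded analytic semigroup on a Hilbert space $X$, and let $1<p<\infty$. Then the solution of $u_\tau+Su=F$, $u(0)=0$, satisfies
\[
\|u_\tau\|_{L^p(0,\infty;X)}+\|Su\|_{L^p(0,\infty;X)}\le C\|F\|_{L^p(0,\infty;X)} .
\]

\begin{proposition}[Maximal regularity]\label{prop:mr}
Let $u^{(0)}\in X_\tr$ and $e^{\omega\tau}F\in L^p(0,\infty;X_0)$. Then $u_\tau+Au=F$, $u(0)=u^{(0)}$, has a solution with
\begin{equation}\label{mr}
\tn u\lesssim|u^{(0)}|_\tr+\|e^{\omega\tau}F\|_{L^p(0,\infty;X_0)}.
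\end{equation}
It is unique in $\EE_T$ for every $T<\infty$.
\end{proposition}

\begin{proof}
By the trace method, $u^{(0)}$ is the initial value of a function in $\EE_\infty$ that vanishes for $\tau\ge1$ and has norm $\lesssim|u^{(0)}|_\tr$. Subtracting it, we may assume $u^{(0)}=0$.

By \eqref{resest} and \cite[Proposition~2.1.11]{Lunardi}, $\omega-A$ generates a bounded analytic semigroup on $\dot X_0$. Moreover $A-\omega\colon\dot X_1\to\dot X_0$ is an isomorphism. Apply de Simon's theorem to the equation for $e^{\omega\tau}u$. It gives a unique solution modulo constants, with
\[
\|e^{\omega\tau}(u-\langle u\rangle)\|_{\EE_\infty}\lesssim\|e^{\omega\tau}F\|_{L^p(0,\infty;X_0)} .
\]
Here $\langle\cdot\rangle$ is the orthogonal projection of $X_0$ onto the constants.

The constant part is determined by $\partial_\tau\langle u\rangle=\langle F-Au\rangle$, where $|Au|_0\lesssim|u|_{\dot1}$. So $e^{\omega\tau}\partial_\tau\langle u\rangle$ obeys the same bound in $L^p(0,\infty)$. Hence $\langle u\rangle$ has a limit $u_\infty$. H\"older's inequality bounds $|u_\infty|$, and Young's convolution inequality bounds $e^{\omega\tau}(\langle u\rangle-u_\infty)$ in $L^p(0,\infty)$.
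\end{proof}

\section{The Nonlinear Problem}\label{sec:nonlinear}
\subsection{Nonlinear Estimates}\label{ssec:nonlin}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Let $\ell>0$ be small. Since $1+2\delta-2\sigma<3$, every point of $\bar I$ lies within distance $O(\ell)$ of an interval of length $\ell$ on which $\rho H^2\gtrsim\ell^3$. Comparing $u$ with its average over that interval and using \eqref{emb1} gives
\[
\sup|u|\lesssim\ell^\sigma|u|_1+\ell^{-2}|u|_0 .
\]
On a compact interval $J\subset I$, compare $u$ with its mollification at scale $\ell$. As $X_0\hookrightarrow L^1_{\rm loc}(I)$,
\[
\|u\|_{C^{2m-1}(J)}\le C_J\big(\ell^{\sigma_*}|u|_1+\ell^{-2m}|u|_0\big).
\]
Optimizing in $\ell$, both norms are bounded by $C|u|_0^\vartheta|u|_1^{1-\vartheta}$, where $\vartheta:=\sigma_*/(2m+\sigma_*)$. By \eqref{p} we have $\vartheta>\frac1p$. Interpolating with \eqref{emb1}, the norm of $C^{\sigma'}(\bar I)$ for small $\sigma'$ obeys such a bound with a slightly smaller $\vartheta$ that still exceeds $\frac1p$. Such a bound means that $(X_0,X_1)_{1-\vartheta,1}$ embeds into the space in question \cite[\S1.2.3]{Lunardi}. Finally, $X_\tr\hookrightarrow(X_0,X_1)_{1-\vartheta,1}$ for $\vartheta>\frac1p$.
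\end{proof}

\begin{lemma}\label{lem:nonlin}
For $u_1,u_2\in\UU$ and $w_j:=w[u_j]$ we have
\begin{equation}\label{lipf}
\|f[w_1]-f[w_2]\|_\gamma+|\kappa[w_1]-\kappa[w_2]|\lesssim\sup|u_1-u_2| .
\end{equation}
If in addition $u_1,u_2\in X_1$, then
\begin{equation}\label{nonlin}
|\NN(u_1)-\NN(u_2)|_0\lesssim\|u_1\|_\BB\,|u_1-u_2|_{\dot1}+\|u_1-u_2\|_\BB\,|u_2|_{\dot1}.
\end{equation}
Moreover $\NN(0)=0$.
\end{lemma}

\begin{proof}
\textbf{Proof of \eqref{lipf}.} By \eqref{hodo}, $\sup|w_1-w_2|\lesssim\sup|u_1-u_2|$. Every convex combination $w$ of $w_1$ and $w_2$ has $w'\ge\frac12$ on $[-\frac12,\frac12]$ and $|w|\ge\frac14$ elsewhere. So the averages of $\phi'(w)$ over the intervals $I_x$ are uniformly bounded, and \eqref{lip1} gives \eqref{lipf}.

\medskip

\textbf{The coefficients.} Let $f:=f[w[u]]$. We claim that
\begin{equation}\label{coeff}
u\mapsto s^{j-\gamma}\,(f^{(j)}\circ Y),\qquad0\le j\le2m-1,
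\end{equation}
is bounded and Lipschitz from $\UU$ to $L^\infty(I)$. For $j\le2m-2$ this follows from \eqref{lipf}, because $f^{(j+1)}$ is bounded on $[-\frac12,\frac12]$ and $Y=x$ outside. For $j=2m-1$ we use
\[
(Qf)\circ Y=(f\circ Y)^{1-\nu}\phi(x)\,(W/x)^{1/\alpha}+\kappa .
\]
The map $u\mapsto W/x$ is Lipschitz into $L^\infty(I)$, since $W=x$ near $0$. This is the purpose of the transform \eqref{hodo}. In the same way $1/\phi'(W)=\alpha|x|^\theta(W/x)^\theta$.

\medskip

\textbf{The structure of $\mathcal F$.} Consider the linear maps that send $u$ to
\[
|x|^\theta s^{j-1-\delta}u^{(j)}\quad(1\le j\le2m),\qquad|x|^\theta s^{-\delta}c[u],\qquad u',\qquad u-b[u],\qquad c[u],
\]
and call them $T_1,\dots,T_{2m+4}$. They annihilate constants. By the definition of the norms and \eqref{emb1}, $|T_ju|_0\lesssim|u|_{\dot1}$. We show that
\begin{equation}\label{structure}
\mathcal F(u)=\sum_ja_j(u)\,T_ju,\qquad\sum_ja_j(0)\,T_j=A,
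\end{equation}
with bounded Lipschitz maps $a_j\colon\UU\to L^\infty(I)$.

Let $\partial_Y:=(Y')^{-1}\partial_x$. Then $c[w]-1=c[u]$, $w'\circ Y=1+\partial_Yu$, and
\[
\tilde w\circ Y=u-b[u]-c[u]Y,\qquad\tilde w'\circ Y=\partial_Yu-c[u],\qquad\tilde w^{(j)}\circ Y=\partial_Y^ju\quad(j\ge2).
\]
Outside $[-\frac12,\frac12]$ we have $\partial_Y^ju=u^{(j)}$. Inside, $\partial_Y^ju$ is a linear combination of $u',\dots,u^{(j)}$ whose coefficients are polynomials in $1/Y',Y'',\dots,Y^{(j)}$. The only term in which a coefficient involves $u^{(2m)}$ is $\chi(Y')^{-2m-1}u'u^{(2m)}$, and we count it as a multiple of $u^{(2m)}$. Then all coefficients are Lipschitz functions of $u\in\UU$.

By the Leibniz rule, the first term of \eqref{defW}, composed with $Y$, is
\[
(-1)^m\alpha|x|^\theta(W/x)^\theta\sum_{j=1}^{2m}\binom{2m}j\big(f^{\nu-1}f^{(2m-j)}\tilde w^{(j)}\big)\circ Y .
\]
Since $\gamma\nu-2m+j=j-1-\delta$, it has the form \eqref{structure} by \eqref{coeff}. So do the other terms, if we write
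\[
(w'\tilde w)\circ Y=u-b[u]-c[u]Y+(\tilde w\circ Y)\,\partial_Yu
\]
and regard $\tilde w\circ Y$ as a coefficient.

Now freeze the coefficients at $u=0$, where $Y=W=x$ and $f=H$. With $\tilde u:=u-b[u]-c[u]x$, we get
\[
\sum_ja_j(0)T_ju=\frac{P(H\tilde u)-\tilde uPH}{\rho H}+(n-1)x\tilde u'+\tilde u+Nc[u]x .
\]
By \eqref{ground} this equals $H^{-1}\LL(H\tilde u)+Nc[u]x=Au$, which proves \eqref{structure}. Hence $\NN(u)=\sum_j(a_j(0)-a_j(u))T_ju$, and \eqref{nonlin} follows.
\end{proof}

\subsection{Return to the Free-Boundary Problem}

\begin{lemma}\label{lem:equiv}
Let $u\in\EE_T$ take values in $\UU$, where $T<\infty$. Put $w:=w[u]$, $f:=f[w]$, and $\kappa:=\kappa[w]$, and assume $\kappa(0)=0$. Then $u_\tau+\mathcal F(u)=0$ if and only if \eqref{cont} holds and $\kappa\equiv0$.
\end{lemma}

\begin{proof}
Formula \eqref{chain} and the identity $\partial_\tau\phi(w)=\phi'(w)w_\tau$ hold in the sense of distributions. This is clear if $u\in C^1([0,T];X_1)$, because the zero of $w$ is simple. In general, mollify $u$ in time. The mollifications converge in $\EE_T$ and hence in $C([0,T];\BB)$. In the weak formulations we substitute $y=Y(x)$ and pass to the limit, which is possible because $\phi'(W)=\phi'(x)(W/x)^{-\theta}$.

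The same substitution and the Cauchy--Schwarz inequality give
\[
\int_{I_x}H^{1-\nu}\phi'(w)|w_\tau|\lesssim s(x)^{1-m+\frac\delta2}|u_\tau|_0,
\]
that is, $[H^{1-\nu}\partial_\tau\phi(w)]_{\beta_0}\lesssim|u_\tau|_0$. By \eqref{lip0},
\[
\|f(\tau_2)-f(\tau_1)\|_{\beta_0}+|\kappa(\tau_2)-\kappa(\tau_1)|\lesssim\int_{\tau_1}^{\tau_2}|u_\tau|_0\dd\tau .
\]
So $f$ and $\kappa$ are absolutely continuous in time, and $\|f_\tau\|_{\beta_0}<\infty$ for almost every $\tau$.

Let $M:=Q+(\nu-1)f^{-\nu}\phi(w)$. For almost every $\tau$, \eqref{constk} gives
\begin{align*}
Mf_\tau&=f^{1-\nu}\phi'(w)\,w_\tau+\kappa_\tau,\\
Mf&=\alpha\nu f^{1-\nu}\phi'(w)\,w+\kappa,\\
M(f\tilde w)'&=P(f\tilde w)-\tilde wPf+f^{1-\nu}\phi'(w)\big(w'\tilde w+(n-1)w\tilde w'\big).
\end{align*}
In the last line we used $Pf=(f^{1-\nu}\phi(w))'$. Let $\mathcal R$ be the left-hand side of \eqref{cont}. Adding up,
\begin{equation}\label{identity}
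M\mathcal R=f^{1-\nu}\phi'(w)\big(w_\tau+\mathcal W(f,w)\big)+\kappa_\tau+\tfrac N{\alpha\nu}(c[w]-1)\kappa .
\end{equation}
If $\mathcal R=0$ and $\kappa\equiv0$, this gives \eqref{weq}, which is the equation for $u$.

Conversely, assume \eqref{weq}. Then $M\mathcal R$ is constant in space. For almost every $\tau$ we have $u(\tau)\in X_1$, so $\|(f\tilde w)'\|_{\beta_0}<\infty$ by \eqref{hardy} and $\beta_0=\gamma+\sigma-1$. Thus $\|\mathcal R\|_{\beta_0}<\infty$. The last part of Lemma~\ref{lem:ell}, with $F=0$, gives
\[
\mathcal R=0\qquad\text{and}\qquad\kappa_\tau+\tfrac N{\alpha\nu}(c[w]-1)\kappa=0 .
\]
Since $\kappa(0)=0$, we conclude that $\kappa\equiv0$.
\end{proof}

Every small constant $u=a$ is a stationary solution of \eqref{CP}, with $w[a]=y+a$. The next lemma shows that only $a=0$ describes a droplet.

\begin{lemma}\label{lem:nondeg}
There is $\kappa_1\ne0$ with $\kappa[y+a]=\kappa_1a+o(a)$ as $a\to0$.
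\end{lemma}

\begin{proof}
Use \eqref{diffeq} with $w_1=y+a$ and $w_2=y$, and divide by $a$. As $a\to0$, we have $H^\nu(\tilde q-q)\to0$ uniformly. Since $\phi\in W^{1,1}_{\rm loc}(\R)$ is smooth away from $0$, we also have
\[
\big[a^{-1}H^{1-\nu}(\phi(y+a)-\phi(y))-\rho H\big]_{\gamma+\delta}\to0 .
\]
By Lemma~\ref{lem:ell}, $\kappa[y+a]/a\to\kappa_1$, where $Qg_1+qg_1=\rho H+\kappa_1$ and $\|g_1\|_\gamma<\infty$. By uniqueness, $g_1$ is odd.

Suppose that $\kappa_1=0$, and let $g(x):=\int_{-1}^xg_1$. Then $|g^{(j)}|\lesssim s^{\gamma+1-j}$ for $j<2m$, and $|g^{(2m)}|\lesssim|x|^{-\theta}s^{\gamma+1-2m}$. As $\sigma<1$, this gives $g\in\GG$. By \eqref{defq}, the equation for $g_1$ says $\LL g=H$. Lemmas~\ref{lem:coerc} and~\ref{lem:range} now give $K|g|_\GG^2\le\int H\,Bg=0$. So $g=0$, which contradicts $\LL g=H$.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
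\textbf{Existence.} By Lemma~\ref{lem:trace},
\begin{equation}\label{decay}
\sup_\tau\|u\|_\BB+\sup_\tau e^{\omega\tau}|u-u_\infty|_\tr+\big\|e^{\omega\tau}|u|_{\dot1}\big\|_{L^p(0,\infty)}\lesssim\tn u .
\end{equation}
So for small $r$, all $u$ with $\tn u\le r$ take values in $\UU$. For two such functions, \eqref{nonlin} gives
\[
\|e^{\omega\tau}(\NN(u_1)-\NN(u_2))\|_{L^p(0,\infty;X_0)}\lesssim r\,\tn{u_1-u_2}.
\]
Let $\mathcal S(u)$ be the solution from Proposition~\ref{prop:mr} with data $u^{(0)}$ and $\NN(u)$. Then
\[
\tn{\mathcal S(u)}\le C(\eps_0+r^2),\qquad\tn{\mathcal S(u_1)-\mathcal S(u_2)}\le Cr\,\tn{u_1-u_2}.
\]
For $r:=2C\eps_0$ and $\eps$ small, $\mathcal S$ is a contraction of the ball of radius $r$. Its fixed point $u$ solves \eqref{CP}, and $\tn u\lesssim\eps_0$.

Let $w:=w[u]$ and $f:=f[w]$. The pair $(h^{(0)},0)$ solves \eqref{constk} with $w(0)$. By Lemma~\ref{lem:height}, $f(0)=h^{(0)}$ and $\kappa[w(0)]=0$. Lemma~\ref{lem:equiv} now gives \eqref{cont} and \eqref{const}. Define $Z_0$ and $R$ by \eqref{frame}, with $Z_0(0)=0$ and $R(0)=1$, and define $h$ and $v$ by \eqref{rescale}.

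By Lemma~\ref{lem:trace} and \eqref{lipf}, the functions $w'$ and $f,\dots,f^{(2m-2)}$ are continuous on $[0,\infty)\times I$, and $w$ is continuous up to $y=\pm1$. By \eqref{cont} and \eqref{const}, $f_\tau$ and $f^{(2m-1)}$ are continuous too. Condition \eqref{TFEb} holds because $\|f\|_\gamma<\infty$ and $\gamma>m-1$. So $h$ is a regular solution.

\medskip

\textbf{Uniqueness.} Consider any regular solution with the same data. By Lemmas~\ref{lem:height} and~\ref{lem:equiv}, it comes from a solution $u_2\in\EE_T$ of \eqref{CP}, and it is determined by $u_2$. Let $[0,\tau_0]$ be the largest interval on which $u_2=u$, and suppose $\tau_0<T$.

For $J=(\tau_0,\tau_1)$ of length at most one, let $\Delta$ be the norm of $u-u_2$ in $W^{1,p}(J;X_0)\cap L^p(J;X_1)\cap L^\infty(J;\BB)$. Apply Proposition~\ref{prop:mr} from time $\tau_0$, with the right-hand side $\NN(u)-\NN(u_2)$ extended by zero outside $J$. By \eqref{nonlin},
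\[
\Delta\lesssim\big(\eps_0+\|u_2\|_{L^p(J;X_1)}\big)\Delta .
\]
For small $\eps$ and short $J$ this gives $\Delta=0$, contradicting the choice of $\tau_0$.

\medskip

\textbf{Convergence.} By \eqref{decay} and \eqref{lipf},
\[
\kappa[y+u_\infty]=\lim_{\tau\to\infty}\kappa[w(\tau)]=0 .
\]
Since $|u_\infty|\lesssim\eps$, Lemma~\ref{lem:nondeg} gives $u_\infty=0$. Now \eqref{apriori} follows from \eqref{decay} and \eqref{lipf}.

In particular $|b[w]|+|c[w]-1|\lesssim\eps_0e^{-\omega\tau}$. Integrate \eqref{frame}, using $\omega>1$. We obtain $\Lambda=1+O(\eps_0)$ and $z_*=O(\eps_0)$ such that
\[
|Re^{-\tau}-\Lambda|\lesssim\eps_0e^{-\omega\tau},\qquad|Z_0-z_*|\lesssim\eps_0e^{(1-\omega)\tau}.
\]
As $e^\tau=(1+Nt)^{1/N}$, this is \eqref{rateZ}. Inserting these bounds and \eqref{apriori} into \eqref{rescale} gives \eqref{rateh}, because the extension of $H$ by zero is Lipschitz.

Finally, the mass of $h$ is conserved and equals $(Re^{-\tau})^{N/(\alpha\nu)}\int f$. This tends to $\Lambda^{N/(\alpha\nu)}\int H$, which is the mass of $h_\Lambda$. So $\Lambda$ is the constant in the statement of the theorem.
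\end{proof}

\section{Concluding remarks}\label{sec:remarks}
In \cite{GGKO,GW} coercivity is obtained by testing with a power of the distance times the unknown. The admissible powers are described by polynomial inequalities whose degree grows with the order of the equation. The test function $Bg$ avoids such conditions. It uses the symmetry modes $H$ and $xH$, which have one sign on $(0,1)$, and the monotonicity of $-xH'/H$. The price is that it gives a single weight. The freedom in $p$ is what allows one to close the nonlinear argument with that weight.

The conditions in \eqref{range} that we have not shown to be necessary enter as follows.
\begin{enumerate}
\item The condition $\alpha>\frac12$ makes $|x|^\theta$ integrable at the stagnation point.
\item The condition $\nu>1$ gives the signs of $q'$ and of the transport term.
\item The condition $\nu>\frac{2m-3}m$ is equivalent to $\sigma<1$, and it is an additional restriction only for $m\ge4$. It ensures that only the boundary values of $u$ have to be split off at the contact points.
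\item At $\nu=\frac{2m-1}m$ the integral in \eqref{Gupper} produces a logarithm, and the profile is no longer comparable to a power of $s$.
\end{enumerate}
The excluded cases are not settled here.

\end{document}
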